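# A short proof of Hölder regularity for the two-dimensional dual semigeostrophic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** N. Q. Le proved that the time derivatives of the potentials in the dual semigeostrophic system on $\mathbb T^2$ are Hölder continuous when the initial density lies between positive constants $\lambda$ and $\Lambda$. We give an elementary proof of this theorem and of the underlying estimate for the linearized Monge–Ampère equation. The estimates come from one monotonicity formula, proved with Wirtinger's inequality. We use no Green's function, Harnack inequality or De Giorgi–Nash–Moser theory, and no $W^{2,1+\varepsilon}$ or $C^{1,\alpha}$ estimate for the Monge–Ampère equation. The proof gives every Hölder exponent below $\sqrt{\lambda/\Lambda}$.

## 1. Introduction

Throughout, $0<\lambda\le\Lambda$, and we fix an exponent
$$0<\alpha<\sigma:=\sqrt{\lambda/\Lambda}.$$

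### Statements

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. A *periodic potential* is a convex function $\varphi$ on $\mathbb R^2$ such that $\varphi-|x|^2/2$ is $\mathbb Z^2$-periodic with mean zero. The last condition only fixes the free additive constant. The dual semigeostrophic system is
$$\partial_t\rho_t+\operatorname{div}(\rho_tU_t)=0,\qquad U_t=(x-\nabla P_t^*)^\perp,\qquad \det D^2P_t^*=\rho_t,\qquad \rho_0=\rho^0, \tag{1}$$
where each $P_t^*$ is a periodic potential. Let $P_t$ be the Legendre transform of $P_t^*$.

As in [Le], we consider weak solutions as established in [BB, CuG]. The continuity equation holds in distributions, and the Monge–Ampère equation holds in the sense of Aleksandrov. The only other property of these solutions that we use is fact (T) below, which [Le] also takes from the literature.

**Theorem 1.** *Let $\rho^0$ be a probability density on $\mathbb T^2$ with $\lambda\le\rho^0\le\Lambda$, and let $(\rho_t,P_t^*)$ be a weak solution of (1). Then*
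$$\|\partial_tP_t^*\|_{L^\infty((0,\infty);C^\alpha(\mathbb T^2))}+\|\partial_tP_t\|_{L^\infty((0,\infty);C^\alpha(\mathbb T^2))}\le C(\lambda,\Lambda,\alpha).$$

For a convex $C^2$ function $\varphi$ of two variables, write
$$\rho=\det D^2\varphi,\qquad \Phi=\begin{pmatrix}\varphi_{22}&-\varphi_{12}\\-\varphi_{12}&\varphi_{11}\end{pmatrix}.$$
The rows of $\Phi$ are divergence free, so the linearized equation $\Phi^{ij}u_{ij}=\operatorname{div}F$ reads
$$\operatorname{div}(\Phi\nabla u)=\operatorname{div}F. \tag{2}$$
Solutions of (2) are weak solutions in $W^{1,2}_{\rm loc}$.

**Theorem 2.** *Let $\Omega\subset\mathbb R^2$ be a bounded convex domain, and let $\varphi\in C^2(\Omega)$ be convex with $\lambda\le\det D^2\varphi\le\Lambda$. Fix $x_0\in\Omega$ and put*
$$S_t=\{x\in\Omega:\varphi(x)<\varphi(x_0)+\nabla\varphi(x_0)\cdot(x-x_0)+t\}.$$
*Suppose that $S_{4h}\Subset\Omega$ and that $u$ solves (2) in $S_{2h}$. Then, for every $p\in(0,\infty)$,*
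$$\|u\|_{C^\alpha(S_h)}\le C(\lambda,\Lambda,\alpha,p,h,\operatorname{diam}\Omega)\,\big(\|F\|_{L^\infty(S_{2h})}+\|u\|_{L^p(S_{2h})}\big).$$

These statements contain Theorems 1.2 and 1.3 of [Le], the two main results of that paper.

### Previous proofs

Loeper [Lo] treated densities close to a constant. Le [Le] removed this restriction. His proof uses Green's function estimates, a Monge–Ampère Sobolev inequality, Moser iteration and the Caffarelli–Gutiérrez Harnack inequality [CaG]. It also uses Caffarelli's $C^{1,\alpha}$ estimate [C] and the $W^{2,1+\varepsilon}$ estimate of De Philippis–Figalli–Savin and Schmidt [DFS, S].

The simplest earlier proof of the linear estimate that we know is due to L. Wang [W]. He observed that (2) becomes uniformly elliptic in partial Legendre coordinates. He then uses the $W^{2,1+\varepsilon}$ estimate to control the new right-hand side, De Giorgi–Nash–Moser theory to obtain Hölder continuity, and the $C^{1,\alpha}$ estimate to return to the original variables.

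Gu and Le [GL] gave another approach through Green's functions. Cui, Gu, Le, Wang and Zhou [CGLWZ] recently proved the linear estimate in all dimensions, and the semigeostrophic theorem on $\mathbb T^3$. They combine Green's function estimates with a decay estimate for the measure $\Delta\varphi\,dx$, which they derive from the $C^{1,\alpha}$ theory. The Hölder exponents in [Le, W, CGLWZ] are not explicit.

### What is new

We use Wang's coordinates, but none of the three regularity theorems in his proof. Two observations replace them.

1. **The right-hand side is controlled by solutions of the homogeneous equation.** The coordinate functions $x_1,x_2$ solve (2) with $F=0$. Their energy densities add up to $\Delta\varphi$, which is exactly the weight needed to control a bounded $F$. Hence a suitable sum of the energies of $u,x_1,x_2$ obeys a monotonicity formula with no error term.

2. **The axes can be chosen after the two points to be compared.** For a suitable choice, the partial Legendre map does not increase the distance between those two points. So no modulus of continuity for $\nabla\varphi$ is needed.

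The explicit range $\alpha<\sqrt{\lambda/\Lambda}$ is a by-product. Theorem 1 is proved in Sections 2 and 3, without sections of convex functions and without any prior estimate on $\partial_t\nabla P_t^*$. Section 4 is needed only for Theorem 2. The method is two-dimensional.

### Quoted results

The only regularity estimate we quote is Morrey's Dirichlet growth lemma [GT, Theorem 7.19]. It is a consequence of Poincaré's inequality and involves no equation.

**(M)** Let $f\in W^{1,2}(B_R)$, where $B_R\subset\mathbb R^2$ is a disc. Suppose that $\int_{B_r(b)}|\nabla f|^2\le K^2(r/R)^{2\alpha}$ for all $b\in B_{R/2}$ and $r\le R/2$. Then $f$ has a representative satisfying $|f(w)-f(w')|\le C(\alpha)K(|w-w'|/R)^\alpha$ in $B_{R/2}$.

To handle weak solutions of (1), we also use two standard background facts.

**(P)** For each probability density $\rho$ on $\mathbb T^2$ bounded between positive constants, exactly one periodic potential solves $\det D^2\varphi=\rho$ in the sense of Aleksandrov [LL]. It is smooth if $\rho$ is smooth [Li].

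**(T)** The weak solutions of (1) keep the bounds of the initial density: $\lambda\le\rho_t\le\Lambda$. See [BB], [Lo, Lemma 9.1] and [ACDF, Theorem 3.1].

Fact (P) is used only qualitatively, for approximation. Fact (T) holds for any distributional solution with bounded density, however it was constructed. Indeed, $U_t$ is bounded, divergence free and uniformly $BV$, so such a density is transported by a measure-preserving flow [A].

## 2. The key lemma

We may assume that $\lambda\le1\le\Lambda$. On the torus this is automatic, because the density has mean one. In Theorem 2, multiply $\varphi$, $F$ and $h$ by $\lambda^{-1/2}$, which leaves $u$, $\sigma$ and the sets in the statement unchanged.

In this section $O\subset\mathbb R^2$ is open and convex, $\varphi\in C^2(O)$ is convex with $\lambda\le\rho\le\Lambda$, and $u$ solves (2) in $O$ with $|F|\le1$. In Sections 2 and 3, constants depend only on $\lambda,\Lambda,\alpha$.

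Since $\Phi^{-1}=D^2\varphi/\rho$, we have
$$\Phi^{-1}F\cdot F\le\lambda^{-1}\Delta\varphi,\qquad \Delta\varphi=\sum_{k=1}^2\Phi\nabla x_k\cdot\nabla x_k. \tag{3}$$
Define the measure
$$\mu=(\Phi\nabla u\cdot\nabla u+\Delta\varphi)\,dx.$$
Neither $\mu$ nor equation (2) depends on the choice of orthonormal axes $e_1,e_2$. For any such choice, put
$$W(x)=(\varphi_1(x),x_2),\qquad \mathcal B_R(a)=\{x\in O:|W(x)-W(a)|<R\}.$$
Because $\varphi_{11}>0$ and $O$ is convex, $W$ is a $C^1$ diffeomorphism onto its image.

**Choice of axes.** Given $x,a\in O$, there are axes for which
$$|W(x)-W(a)|\le\min\{|x-a|,\ |\nabla\varphi(x)-\nabla\varphi(a)|\}. \tag{4}$$
Indeed, if $e_1\perp\nabla\varphi(x)-\nabla\varphi(a)$, the first component of $W(x)-W(a)$ vanishes, which gives the first bound. If $e_2\perp x-a$, the second component vanishes, which gives the second bound. Take the better of the two choices.

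**Lemma 3.** *The solution $u$ has a continuous representative. For any choice of axes, if $\overline{B_R(W(a))}\subset W(O)$, then*
$$|u(x)-u(a)|+|x-a|\le C\,\mu(\mathcal B_R(a))^{1/2}\left(\frac{|W(x)-W(a)|}{R}\right)^{\alpha}\qquad\text{for }x\in\mathcal B_{R/2}(a).$$

*Proof.* **Step 1: change of variables** (as in [W]). Direct multiplication gives
$$DW=\begin{pmatrix}\varphi_{11}&\varphi_{12}\\0&1\end{pmatrix},\qquad \frac{DW\,\Phi\,DW^{T}}{\det DW}=\begin{pmatrix}\rho&0\\0&1\end{pmatrix}.$$
Let $X=(X_1,X_2)=W^{-1}$, and set
$$v=u\circ X,\qquad A=\operatorname{diag}(\rho\circ X,1),\qquad G=\Big(\frac{DW\,F}{\det DW}\Big)\circ X.$$
Then $\lambda I\le A\le\Lambda I$. Substitute $w=W(x)$ in the weak forms of (2) and of $\operatorname{div}(\Phi\nabla x_k)=0$. This gives
$$\operatorname{div}(A\nabla v)=\operatorname{div}G,\qquad \operatorname{div}(A\nabla X_k)=0\quad(k=1,2). \tag{5}$$
Put $\theta=\sum_kA\nabla X_k\cdot\nabla X_k$. The same substitution gives
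$$A\nabla v\cdot\nabla v\,dw=\Phi\nabla u\cdot\nabla u\,dx,\qquad \theta\,dw=\Delta\varphi\,dx,\qquad A^{-1}G\cdot G\,dw=\Phi^{-1}F\cdot F\,dx.$$
Hence, by (3),
$$|G|^2\le(\Lambda/\lambda)\,\theta. \tag{6}$$

**Step 2: Wirtinger's inequality.** Fix $b\in B_{R/2}(W(a))$. For $0<r\le R/2$, write $B_r=B_r(b)$ and define the absolutely continuous functions
$$E(r)=\int_{B_r}A\nabla v\cdot\nabla v,\qquad T(r)=\int_{B_r}\theta.$$
Let $\nu$ and $\tau$ be the outer unit normal and a unit tangent to $\partial B_r$. Let $\bar v$ be the mean of $v$ on $\partial B_r$, and let $\|\cdot\|$ be the norm of $L^2(\partial B_r)$.

Test (5) with $\eta$ and with $\eta v$, where the radial cutoffs $\eta$ tend to the indicator of $B_r$. For almost every $r$, we obtain
$$E(r)=\int_{\partial B_r}(v-\bar v)\,(A\nabla v-G)\cdot\nu+\int_{B_r}G\cdot\nabla v. \tag{7}$$
For any vector $q$, completing the square in the basis $\nu,\tau$ gives
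$$Aq\cdot q=\frac{(Aq\cdot\nu)^2+(\det A)(q\cdot\tau)^2}{A\nu\cdot\nu}\ge\frac{(Aq\cdot\nu)^2}{\Lambda}+\lambda(q\cdot\tau)^2.$$
The inequality holds because $A\nu\cdot\nu$ is at most the larger eigenvalue of $A$. It follows that
$$2\sigma\|\partial_\tau v\|\,\|A\nabla v\cdot\nu\|\le E'(r).$$
Wirtinger's inequality states that $\|v-\bar v\|\le r\|\partial_\tau v\|$. Using these two bounds and (6) in (7), we find
$$E\le\frac{r}{2\sigma}E'+Cr\sqrt{E'T'}+C\sqrt{ET}. \tag{8}$$
The same computation applies to $X_1$ and $X_2$, with no terms in $G$. Adding the two results gives
$$T\le\frac{r}{2\sigma}T'. \tag{9}$$
For homogeneous equations this is the classical argument of Morrey [M], with the constant of Piccinini and Spagnolo [PS].

**Step 3: adding the energies.** Since $\alpha<\sigma$, Young's inequality and (9) turn (8) into
$$2\alpha E\le rE'+C_1rT'.$$
Choose $M\ge1$ with $C_1+M\alpha/\sigma\le M$. Using (9) again,
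$$2\alpha(E+MT)\le r\,(E+MT)'.$$
Thus $r^{-2\alpha}(E+MT)$ is nondecreasing. Since $B_{R/2}(b)\subset B_R(W(a))$, we conclude that
$$\lambda\int_{B_r(b)}\big(|\nabla v|^2+|DX|^2\big)\le E(r)+MT(r)\le M\Big(\frac{2r}{R}\Big)^{2\alpha}\mu(\mathcal B_R(a)).$$
Now apply (M) to $v$, $X_1$ and $X_2$. This proves the estimate. It also proves continuity, since every $a\in O$ admits some $R>0$. ∎

## 3. Proof of Theorem 1

Let $\varphi$ be a periodic potential. In the standard axes, at any point of differentiability, convexity gives
$$\pm\varphi_k(x)\le\varphi(x\pm e_k)-\varphi(x)=\pm x_k+\tfrac12.$$
Hence
$$|\nabla\varphi(x)-x|\le1. \tag{10}$$

**Proposition 4.** *Let $\varphi$ be a $C^2$ periodic potential with $\lambda\le\det D^2\varphi\le\Lambda$. If $u$ and $F$ are periodic and satisfy (2), then for all $x,a\in\mathbb R^2$,*
$$|u(x)-u(a)|\le C\|F\|_\infty\min\{|x-a|,\ |\nabla\varphi(x)-\nabla\varphi(a)|\}^\alpha.$$

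*Proof.* By homogeneity, it suffices to prove the bound with $\|F\|_\infty$ replaced by $1$ when $|F|\le1$.

Periodicity gives $\int_{\mathbb T^2}\Delta\varphi=2$. Testing (2) with $u$, and using Cauchy–Schwarz and (3), we get
$$\int_{\mathbb T^2}\Phi\nabla u\cdot\nabla u\le\int_{\mathbb T^2}\Phi^{-1}F\cdot F\le2/\lambda.$$
So $\mu$ has mass at most $2+2/\lambda$ on each period cell.

For every choice of axes, (10) gives $|W(x)-x|\le1$. Therefore $W$ maps each line $\{x_2=\text{const}\}$ onto itself, and $W(\mathbb R^2)=\mathbb R^2$. Also $\mathcal B_2(a)\subset B_4(a)$, so $\mu(\mathcal B_2(a))\le C$.

Apply Lemma 3 with $R=2$, in the axes given by (4). This proves the claim whenever the minimum is less than $1$. Since $\mathbb T^2$ has diameter less than $1$, it follows that $\operatorname{osc}u\le C$, which covers the remaining case. ∎

To reach weak solutions, we integrate this estimate along a segment of densities. The same device is used for the Dirichlet problem in [CGLWZ].

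**Corollary 5.** *Let $f_0,f_1$ be probability densities on $\mathbb T^2$ with values in $[\lambda,\Lambda]$. Suppose that $f_1-f_0=\operatorname{div}F$, with $F$ periodic and bounded. Let $\varphi^i$ be the periodic potential with $\det D^2\varphi^i=f_i$, and let $\psi^i$ be its Legendre transform. Then*
$$\|\varphi^1-\varphi^0\|_{C^\alpha(\mathbb T^2)}+\|\psi^1-\psi^0\|_{C^\alpha(\mathbb T^2)}\le C\|F\|_\infty.$$

*Proof.* Suppose first that $f_0,f_1,F$ are smooth. For $s\in[0,1]$, let $\varphi^s$ be the smooth periodic potential with density $(1-s)f_0+sf_1$, given by (P). Let $\psi^s$ be its Legendre transform.

The linearization at $\varphi^s$ is $\operatorname{div}(\Phi^s\nabla\,\cdot\,)$, an elliptic operator with smooth coefficients. It is an isomorphism between the mean-zero subspaces of $C^{2,1/2}(\mathbb T^2)$ and $C^{0,1/2}(\mathbb T^2)$. By the implicit function theorem and uniqueness, $s\mapsto\varphi^s-|x|^2/2$ is a $C^1$ curve in $C^{2,1/2}(\mathbb T^2)$.

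Its derivative $u^s=\partial_s\varphi^s$ is periodic, has mean zero, and solves
$$\operatorname{div}(\Phi^s\nabla u^s)=\operatorname{div}F.$$
Differentiating the identity $\psi^s(\nabla\varphi^s(x))=x\cdot\nabla\varphi^s(x)-\varphi^s(x)$ in $s$ gives
$$(\partial_s\psi^s)(\nabla\varphi^s(x))=-u^s(x).$$
Since $u^s$ has mean zero and $\nabla\varphi^s$ maps onto $\mathbb R^2$, the two bounds in Proposition 4 yield
$$\|\partial_s\varphi^s\|_{C^\alpha}+\|\partial_s\psi^s\|_{C^\alpha}\le C\|F\|_\infty.$$
Integration over $s\in[0,1]$ proves the smooth case.

In general, mollify $f_0,f_1,F$. This preserves the hypotheses and does not increase $\|F\|_\infty$. By (10), the corresponding potentials converge uniformly along a subsequence. The limits are $\varphi^0$ and $\varphi^1$, by weak continuity of the Monge–Ampère measure and uniqueness in (P). The Legendre transform does not increase uniform distances, so the transforms also converge uniformly. The estimate passes to the limit. ∎

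*Proof of Theorem 1.* By (T) and (10), we have $\lambda\le\rho_t\le\Lambda$ and $|\rho_tU_t|\le\Lambda$. For $s<t$ outside a null set of times, the continuity equation gives
$$\rho_t-\rho_s=\operatorname{div}F,\qquad F=-\int_s^t\rho_rU_r\,dr,\qquad \|F\|_\infty\le\Lambda(t-s).$$
By Corollary 5,
$$\|P_t^*-P_s^*\|_{C^\alpha(\mathbb T^2)}+\|P_t-P_s\|_{C^\alpha(\mathbb T^2)}\le C|t-s|. \tag{11}$$
After modification on a null set of times, (11) holds for all $s,t$.

It remains to let $s\to t$. Estimate (11) also holds with an exponent in $(\alpha,\sigma)$, so the difference quotients in time are precompact in $C^\alpha(\mathbb T^2)$. For almost every $t$, they converge at each point of a countable dense set, since Lipschitz functions of $t$ are differentiable almost everywhere. Hence they converge in $C^\alpha(\mathbb T^2)$. The limits are $\partial_tP_t^*$ and $\partial_tP_t$, and (11) bounds their norms. ∎

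## 4. Proof of Theorem 2

Constants may now depend on all the quantities listed in Theorem 2. Write $d_\Omega=\operatorname{diam}\Omega$. Subtract an affine function from $\varphi$, so that $S_t=\{\varphi<t\}$. By homogeneity, assume that
$$\|F\|_{L^\infty(S_{2h})}+\|u\|_{L^p(S_{2h})}\le1.$$
We apply Section 2 with $O=S_{2h}$. Steps 1 and 2 are classical convexity arguments of Aleksandrov and Heinz; compare [TW, Remark 3.2] and [Liu, Lemmas 2.1 and 2.5]. We include their proofs.

**Step 1: a gradient bound.** For $a\in S_{2h}$, consider the convex set
$$\Gamma=\{q\in\mathbb R^2:\ \varphi(a)+q\cdot(x-a)<4h\ \text{ for all }x\in\partial S_{4h}\}.$$
For $q\in\Gamma$, the function $\varphi(x)-q\cdot x$ attains its minimum over $\overline{S_{4h}}$ in the interior. So $\Gamma\subset\nabla\varphi(S_{4h})$, and $|\Gamma|\le\Lambda d_\Omega^2$.

The closure of $\Gamma$ contains $B_{2h/d_\Omega}(0)$ and the point $\nabla\varphi(a)$. It therefore contains a triangle of area $2h|\nabla\varphi(a)|/d_\Omega$. Thus
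$$|\nabla\varphi|\le L:=\Lambda d_\Omega^3/(2h)\quad\text{in }S_{2h}.$$
Put $V=S_{3h/2}$ and $\ell=h/(4L)$. Then $\operatorname{dist}(S_h,\partial V)\ge2\ell$ and $\operatorname{dist}(V,\partial S_{2h})\ge2\ell$.

**Step 2: the image of $W$ contains discs of a fixed size.** We claim that there is a constant $\delta>0$ such that, for all $a\in V$ and all axes,
$$\overline{B_\delta(W(a))}\subset W(S_{2h}),\qquad \int_{\mathcal B_\delta(a)}\Delta\varphi\le8\ell L. \tag{12}$$

Translate $a$ to the origin, and let $Q=[-\ell,\ell]^2\subset S_{2h}$. Let $f$ be $\varphi$ minus its tangent plane at $a$. Then $f\ge0$, $f(0)=0$ and $|\nabla f|\le2L$ in $Q$. Put $m=f(\ell,0)>0$ and $I=[\ell/3,2\ell/3]$.

For $s,t\in[0,\ell]$, we have $0\le f(s,t)\le m+2Lt$. Convexity then gives $|f_1(s,t)|\le3(m+2Lt)/\ell$ for $s\in I$. Since $f_{11}f_{22}\ge\lambda$, Cauchy–Schwarz yields
$$\frac{\lambda\ell^2}{9}\le\int_If_{11}(s,t)\,ds\int_If_{22}(s,t)\,ds\le\frac{6(m+2Lt)}{\ell}\int_If_{22}(s,t)\,ds.$$
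Hence
$$\frac{\lambda\ell^3}{54}\int_0^\ell\frac{dt}{m+2Lt}\le\int_I\int_0^\ell f_{22}\,dt\,ds\le\frac{4L\ell}{3}.$$
The left side tends to infinity as $m\to0$. So $f(\ell,0)\ge m_0$ for some $m_0=m_0(\lambda,L,\ell)>0$. Likewise $f(-\ell,0)\ge m_0$.

By convexity, for $|t|\le\ell$,
$$\pm\ell f_1(\pm\ell,t)\ge f(\pm\ell,t)-f(0,t)\ge m_0-4L|t|.$$
Take $\delta=\min\{\ell,\ m_0/(8L),\ m_0/(2\ell)\}$. For $|t|\le\delta$, the function $f_1(\cdot,t)$ takes every value in $[-\delta,\delta]$ on $[-\ell,\ell]$. Thus $W(Q)\supset\overline{B_\delta(W(a))}$.

Since $W$ is injective, $\mathcal B_\delta(a)\subset Q$. The divergence theorem gives $\int_Q\Delta\varphi\le8\ell L$, and (12) follows.

**Step 3: a Hölder bound in terms of $\sup|u|$.** We claim that, whenever $B_d(a)\subset V$,
$$|u(x)-u(a)|\le\frac Cd\Big(1+\sup_{B_d(a)}|u|\Big)|x-a|^\alpha\qquad\text{for }x\in B_d(a). \tag{13}$$

First apply Lemma 3 to the zero solution, with zero right-hand side and radius $\delta$. By (12), it gives $|x-a|\le C|W(x)-W(a)|^\alpha$ on $\mathcal B_{\delta/2}(a)$. Set $R=c\,d^{1/\alpha}$, with $c>0$ a small constant. Since $d\le d_\Omega$, we then have $R\le\delta/2$ and
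$$\mathcal B_R(a)\subset B_d(a)\quad\text{for every choice of axes.}$$

Next test (5) with $\eta^2v$, where $0\le\eta\le1$ is supported in $B_R(W(a))$, equals $1$ on $B_{R/2}(W(a))$, and satisfies $|\nabla\eta|\le4/R$. Young's inequality gives
$$\int\eta^2|\nabla v|^2\le C\int v^2|\nabla\eta|^2+C\int\eta^2|G|^2.$$
Together with (6) and (12), this shows that
$$\mu(\mathcal B_{R/2}(a))\le C\Big(1+\sup_{B_d(a)}u^2\Big).$$

If $|x-a|<R/4$, choose the axes as in (4). Then Lemma 3, with radius $R/2$, gives (13). If $|x-a|\ge R/4$, then $|x-a|^\alpha/d\ge(c/4)^\alpha$, and (13) is trivial.

**Step 4: bounding $\sup|u|$.** We use the standard weighted maximum argument. Put $d(x)=\frac12\operatorname{dist}(x,\partial V)$ and $N=2/(\alpha p)$. The continuous function $d^N|u|$ attains its maximum $K$ over $\overline V$ at some point $a$. We show that $K\le C$.

This is clear if $K=0$ or $|u(a)|\le1$, so suppose otherwise. On $B_{d(a)}(a)$ we have $d(x)\ge d(a)/2$, and hence $|u|\le2^N|u(a)|$. By (13), it follows that $|u|\ge|u(a)|/2$ on a disc about $a$ of radius $c'd(a)^{1/\alpha}\le d(a)$, where $c'>0$ is a constant. Therefore
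$$1\ge\int_V|u|^p\ge c''\,d(a)^{2/\alpha}|u(a)|^p=c''K^p,$$
and $K\le C$.

Consequently $|u|\le C$ on the $\ell$-neighborhood of $S_h$. For pairs of points of $S_h$ at distance less than $\ell$, apply (13) with $d=\ell$. For all other pairs, use the bound on $|u|$. This proves Theorem 2. ∎

## 5. Two remarks

**The $C^{1,\alpha}$ estimate is a consequence.** Since $\Phi\nabla\varphi_k=\rho e_k$, the function $u=\varphi_k$ solves (2) with the bounded field $F=\rho e_k$. So Theorem 2 and the gradient bound of Step 1 recover the classical interior $C^{1,\alpha}$ estimate for $\varphi$ in the plane.

**The endpoint exponent.** When $\lambda=\Lambda$, the range $\alpha<1$ in Theorem 2 is optimal. For $\varphi=|x|^2/2$, the function $u=x_1\log|x|$ is not Lipschitz, yet it solves (2) with the unit vector field $F=(x_1^2-x_2^2,\ 2x_1x_2)/|x|^2$. We do not claim optimality when $\lambda<\Lambda$.

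## References

[A] L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.

[ACDF] L. Ambrosio, M. Colombo, G. De Philippis, A. Figalli, *Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case*, Comm. Partial Differential Equations 37 (2012), 2209–2227.

[BB] J.-D. Benamou, Y. Brenier, *Weak existence for the semigeostrophic equations formulated as a coupled Monge–Ampère/transport problem*, SIAM J. Appl. Math. 58 (1998), 1450–1461.

[C] L. A. Caffarelli, *Some regularity properties of solutions of Monge Ampère equation*, Comm. Pure Appl. Math. 44 (1991), 965–969.

[CaG] L. A. Caffarelli, C. E. Gutiérrez, *Properties of the solutions of the linearized Monge–Ampère equation*, Amer. J. Math. 119 (1997), 423–465.

[CGLWZ] G. Cui, C. Gu, N. Q. Le, L. Wang, B. Zhou, *Global Hölder estimates for linearized Monge–Ampère equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization*, arXiv:2610.02071.

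[CuG] M. Cullen, W. Gangbo, *A variational approach for the 2-dimensional semi-geostrophic shallow water equations*, Arch. Ration. Mech. Anal. 156 (2001), 241–273.

[DFS] G. De Philippis, A. Figalli, O. Savin, *A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation*, Math. Ann. 357 (2013), 11–22.

[GL] C. Gu, N. Q. Le, *A Green's function approach to linearized Monge–Ampère equations in divergence form and application to singular Abreu type equations*, arXiv:2511.15621.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[Le] N. Q. Le, *Hölder regularity of the 2D dual semigeostrophic equations via analysis of linearized Monge–Ampère equations*, Comm. Math. Phys. 360 (2018), 271–305; arXiv:1705.00967.

[Li] Y. Y. Li, *Some existence results for fully nonlinear elliptic equations of Monge–Ampère type*, Comm. Pure Appl. Math. 43 (1990), 233–271.

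[Liu] J. Liu, *Interior $C^2$ estimate for Monge–Ampère equation in dimension two*, arXiv:2007.11297.

[LL] Y. Y. Li, S. Lu, *Monge–Ampère equation with bounded periodic data*, Anal. Theory Appl. 38 (2022); arXiv:1906.02800.

[Lo] G. Loeper, *On the regularity of the polar factorization for time dependent maps*, Calc. Var. Partial Differential Equations 22 (2005), 343–374.

[M] C. B. Morrey, *On the solutions of quasi-linear elliptic partial differential equations*, Trans. Amer. Math. Soc. 43 (1938), 126–166.

[PS] L. C. Piccinini, S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa (3) 26 (1972), 391–402.

[S] T. Schmidt, *$W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation*, Adv. Math. 240 (2013), 672–689.

[TW] N. S. Trudinger, X.-J. Wang, *The Monge–Ampère equation and its geometric applications*, in Handbook of Geometric Analysis, No. 1, International Press, 2008.

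[W] L. Wang, *Interior Hölder regularity of the linearized Monge–Ampère equation*, Calc. Var. Partial Differential Equations (2025); arXiv:2405.13297.
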